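\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Feas}{\mathcal{I}}

\title{Competition Complexity via a Stopping Rule:\\ A Short Proof of the Multi-Dimensional Bulow-Klemperer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Feldman, Friedler, Talgam-Cohen and Weinberg [2017] proved that, for $n$ additive bidders and $m$ independent, regular items, VCG with $n+2m-2$ additional bidders earns at least the optimal Bayesian revenue of the original market, and that $\Omega(\log m)$ additional bidders can be necessary.

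We give a short, self-contained proof of this theorem. We inspect the bidders' quantiles one at a time under a stopping rule that uses only comparisons, and observe that each item's share of the optimal revenue is at most the revenue of a second-price auction with one bidder per quantile inspected. It then remains to bound an expected stopping time. A three-sentence estimate gives $n+m-1$ additional bidders, and small changes to it give the asymptotically optimal bounds of Beyhaghi and Weinberg [2019]. We also derive the extensions of Eden et al.\ to downward-closed, matroid and randomly drawn constraints from a single lemma.
\end{abstract}

\section{Introduction}

A seller who does not know her bidders' value distribution can make up for it by attracting more bidders. Bulow and Klemperer~\cite{BK} showed that for one item and i.i.d.\ regular values, one more is enough: the second-price auction with $n+1$ bidders earns at least as much as the optimal auction with $n$. Their theorem has a very short proof, because the revenue of both auctions can be read off from the highest virtual value.

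\paragraph{Competition complexity.}
Eden et al.~\cite{EFFTW} extended this theorem to many items. They defined the \emph{competition complexity} as the number of additional bidders with which VCG matches the best randomized, Bayesian incentive compatible mechanism. Their starting point is a revenue benchmark that credits each bidder with her virtual value for one item and her full value for the rest.

The difficulty is that this benchmark takes a maximum over correlated values and virtual values. Eden et al.\ handle it with an auxiliary auction on three groups of bidders, a coupling with two cases, and a correlation inequality that rests on three further lemmas. Beyhaghi and Weinberg~\cite{BW} obtain asymptotically better bounds using two different random experiments, for small and for large $n$, each with its own stochastic dominance theorem. We show that one stopping rule can replace all of this.

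\subsection{Our Results and Techniques}

\noindent\textbf{Theorem.} Consider $n$ bidders and $m$ independent, regular items.
\begin{itemize}\itemsep0pt
\item For additive bidders, the competition complexity is at most $n+m-1$, and hence at most $n+2m-2$. For every $n$, it is at least $(\ln m-3)/2$.
\item Downward-closed constraints, whether fixed or randomly drawn, raise it by at most $m-1$.
\item A matroid constraint raises it by at most $\rho$, the largest number of disjoint independent sets that avoid some item and span it.
\end{itemize}

The first bullet contains the main theorem of~\cite[Theorem~4.1]{EFFTW}. The others contain its extensions; for randomly drawn constraints the earlier increment was $2(m-1)$. The last two bullets hold for any class of product distributions in place of the regular ones, and in this generality unit-demand bidders show that the increments are tight.

\paragraph{Our techniques.}
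Fix an item. Go through the bidders from the highest value for it to the lowest, looking at their other quantiles one at a time. Stop on first seeing that a bidder ranks another item above this one. The benchmark is at most the expected virtual value of the best quantile seen. Since the rule uses only comparisons, the time at which it stops says nothing about the best quantile beyond the number of draws. So the benchmark is at most the revenue of a second-price auction with a \emph{random} number of bidders, and Jensen's inequality replaces that number by its mean.

For constrained bidders, we split each VCG payment into item prices by a telescoping sum, and compare each price directly with a second price. This takes the place of three separate arguments in~\cite{EFFTW}, which use a charging scheme, properties of gross substitutes, and a greedy matching.

\subsection{Related Work}

\paragraph{Other bounds.}
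Beyhaghi and Weinberg~\cite{BW} prove the upper bounds $n(2+\ln(1+m/n))$ and $9\sqrt{nm}$. These have the optimal order for $n\le m$ by Feldman et al.~\cite{FFR}, and for $n\ge m\ge2$ by Derakhshan et al.~\cite{DRWX}. They do not imply the bound $n+2m-2$ for all parameters (take $n=10$, $m=2$). Huang~\cite{Huang} recently showed that for a single original bidder, one additional bidder suffices if VCG is replaced by a second-price auction for the grand bundle.

\paragraph{Related techniques.}
The benchmark is that of~\cite{EFFTW}, who derived it in the duality framework of Cai et al.~\cite{CDW}. It is known to be obtainable without duality (see~\cite{BW}), and we reprove it by Myerson's envelope calculation~\cite{Mye}. Treating a bidder's other quantiles as additional bidders is also an idea of~\cite{EFFTW}.

The closest work to ours is~\cite{BW}. From it we take the device of writing a value as the average virtual value of a better draw, the aim of proving stochastic dominance between quantiles, and the cutoff at the top $\ell$ bidders in Corollary~\ref{cor:opt}. What we add is the stopping rule and its independence property, which make the dominance immediate.

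For constraints, the reduction to additive bidders is due to~\cite{EFFTW}, and exposing one item's values last goes back to Roughgarden et al.~\cite{RTY}. The lower bound uses the equal-revenue example of Hart and Nisan~\cite{HN}, as in~\cite{EFFTW}, together with the idea from~\cite{FFR} of setting bidders aside while the others face high prices.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:single} derives the benchmark by examining a single bidder. Section~\ref{sec:main} proves the upper bound for additive bidders, and Section~\ref{sec:constraints} treats constraints. Two short appendices cover unbounded values and the lower bound. No result from the papers above is used without proof.

\section{Preliminaries}\label{sec:prelim}

Each bidder's value for item $j\in[m]$ is drawn from a distribution $F_j$ on $[0,\infty)$, independently across bidders and items. Bidders are additive except in Section~\ref{sec:constraints}. We write $\OPT_n$ for the supremum of the expected revenue from $n$ bidders over all randomized mechanisms that are Bayesian incentive compatible (BIC) and Bayesian individually rational (BIR). The \emph{competition complexity} of a class of distributions is the least $c$ such that, for every member of the class, VCG with $n+c$ bidders has expected revenue at least $\OPT_n$.

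\paragraph{Quantiles and virtual values.}
Bidder $i$'s value for item $j$ is $v_j(q_{ij})$, where $v_j(t)=F_j^{-1}(1-t)$ and the \emph{quantiles} $q_{ij}$ are i.i.d.\ uniform on $(0,1)$. Thus a small quantile means a high value. Ties between quantiles have probability zero, and we ignore them.

The distribution $F_j$ is \emph{regular} if its revenue curve $t\,v_j(t)$ is concave. The right derivative $\varphi_j$ of this curve, the \emph{virtual value}, is then nonincreasing.\footnote{For a distribution with a positive density on an interval, this is the usual monotonicity of $z-(1-F(z))/f(z)$. Eden et al.\ write their proofs for finite supports and pass to continuous distributions by discretization. Monotonicity of discrete virtual values would not be enough by itself, even for one item: if the value is $1$ with probability $p$ and $0$ otherwise, then $\OPT_1=p$, while the second-price auction with $N$ bidders earns at most $N^2p^2/2$.} In Sections~\ref{sec:single} and~\ref{sec:main} we assume that values are bounded; Appendix~\ref{app:unbounded} removes this assumption. Then $t\,v_j(t)\to0$ as $t\to0$, so, defining $v_j(1)$ as a limit,
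\begin{equation}\label{eq:avg}
v_j(s)=\frac1s\int_0^s\varphi_j(t)\,dt\qquad(0<s\le1).
\end{equation}

\paragraph{Second-price auctions.}
For additive bidders, VCG runs a second-price auction for each item. Let $\SP_j(N)$ be its expected revenue from item $j$ with $N$ bidders. Given the second smallest quantile $s$, the smallest is uniform on $(0,s)$. So by~\eqref{eq:avg}, for $N\ge2$,
\begin{equation}\label{eq:sp}
\SP_j(N)=\E\big[\varphi_j(\text{minimum of $N$ independent uniform quantiles})\big].
\end{equation}

\paragraph{Order statistics.}
If $x_1<\dots<x_n$ are $n$ sorted uniform quantiles and $x_{n+1}=1$, the standard beta integral gives
\begin{equation}\label{eq:beta}
\E[1/x_{\ell+1}]=n/\ell\qquad(1\le\ell\le n).
\end{equation}

\section{Warm-up: What a Single Bidder Pays}\label{sec:single}

Call the item for which a bidder has her smallest quantile her \emph{favorite}. For a quantile vector $q\in(0,1)^m$, put
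\[
\Phi_j(q)=\begin{cases}\varphi_j(q_j)&\text{if $j$ is the favorite,}\\ v_j(q_j)&\text{otherwise.}\end{cases}
\]

\begin{lemma}[\cite{CDW,EFFTW}]\label{lem:bench}
Fix a bidder in a BIC and BIR mechanism. Let $\pi_j(q)$ be her interim probability of receiving item $j$, and $p(q)$ her interim payment. Then $\E[p]\le\sum_j\E[\pi_j\Phi_j]$.
\end{lemma}

\begin{proof}
Her utility is $u(q)=\sum_jv_j(q_j)\pi_j(q)-p(q)\ge0$. Fix $j$ and the other coordinates, and regard $u$ and $\pi_j$ as functions of $t=q_j$. Item $j$ is the favorite when $t<b$, where $b=\min_{k\ne j}q_k$ (and $b=1$ if $m=1$). By BIC,
\[
u(s)-u(t)\ge(v_j(s)-v_j(t))\,\pi_j(t)\qquad\text{for all }s,t.
\]
Hence $|u(s)-u(t)|\le|v_j(s)-v_j(t)|$, so $u$, like $v_j$, is bounded and locally Lipschitz. Letting $s\to t$ from both sides gives $u'=v_j'\pi_j$ almost everywhere. Since $\varphi_j=v_j+tv_j'$, we have $(tu)'=u-(v_j-\varphi_j)\pi_j$. The left side has a nonnegative integral over $(0,b)$, so
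\[
\int_0^b u\,dt\ \ge\ \int_0^b(v_j-\varphi_j)\pi_j\,dt .
\]
Averaging over the other coordinates and summing over $j$ gives $\E[u]\ge\sum_j\E[(v_j-\Phi_j)\pi_j]$, which is the claim.
\end{proof}

Now sum over the bidders. Since each item is awarded at most once,
\begin{equation}\label{eq:bench}
\OPT_n\le\sum_j\Rev_j,\qquad\text{where}\quad\Rev_j=\E\big[\max\{0,\Phi_j(q_1),\dots,\Phi_j(q_n)\}\big]
\end{equation}
and $q_i$ is bidder $i$'s quantile vector.

\section{Main Result: Multiple Additive Bidders}\label{sec:main}

\begin{theorem}\label{thm:main}
For $n$ additive bidders and $m$ independent, regular items, the competition complexity is at most $n+m-1$ and at least $(\ln m-3)/2$.
\end{theorem}

We prove the upper bound here and the lower bound in Appendix~\ref{app:lower}.

\subsection{The Stopping Rule}

Fix an item $j$, and number the bidders so that their quantiles for it are $x_1<\dots<x_n$. List all their other quantiles as $y_1,y_2,\dots$: first the $m-1$ of bidder~$1$ in item order, then the $m-1$ of bidder~$2$, and so on. End the list with one fresh uniform quantile. The numbering depends only on item $j$, so the $y_t$ are i.i.d.\ uniform and independent of the quantiles for $j$.

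Give $y_t$ the \emph{threshold} $b_t=x_i$ if it belongs to bidder $i$, and give the final entry the threshold $x_{n+1}=1$. We scan the list and stop at
\[
\tau=\min\{t:\ y_t<b_t\}.
\]
The law of $\tau$ depends only on $n$ and $m$.

\begin{lemma}\label{lem:stop}
$\Rev_j\le\SP_j(N)$ for every integer $N\ge n+\E[\tau]$.
\end{lemma}

\begin{lemma}\label{lem:time}
$\E[\tau]\le n+m-1$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By~\eqref{eq:bench} and the two lemmas, $\OPT_n\le\sum_j\SP_j(2n+m-1)$. This is the revenue of VCG with $n+m-1$ additional bidders.
\end{proof}

\subsection{Proofs of the Two Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
Let $Z=\min\{x_1,y_1,\dots,y_\tau\}$ be the smallest of the $n+\tau$ quantiles seen.

If $j$ is bidder $i$'s favorite, then $\Phi_j(q_i)=\varphi_j(x_i)\le\varphi_j(x_1)$. If it is not, the scan stops at one of her entries or earlier, so $\Phi_j(q_i)=v_j(x_i)\le v_j(b_\tau)$. Given $x=(x_1,\dots,x_n)$ and $\tau$, the entry $y_\tau$ is uniform on $(0,b_\tau)$, so $v_j(b_\tau)=\E[\varphi_j(y_\tau)\mid x,\tau]$ by~\eqref{eq:avg}. Since $v_j\ge0$, and $\varphi_j(Z)$ is at least both $\varphi_j(x_1)$ and $\varphi_j(y_\tau)$,
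\[
\max\{0,\Phi_j(q_1),\dots,\Phi_j(q_n)\}\le\max\{\varphi_j(x_1),\,v_j(b_\tau)\}\le\E[\varphi_j(Z)\mid x,\tau].
\]
Thus $\Rev_j\le\E[\varphi_j(Z)]$.

Whether $\tau=t$ depends only on the relative order of $n+t$ i.i.d.\ uniform variables: the $n$ unsorted quantiles for item $j$, and $y_1,\dots,y_t$. By symmetry, their relative order is independent of their minimum. So for $0<a<1$, Jensen's inequality gives
\[
\Pr[Z>a]=\E\big[(1-a)^{n+\tau}\big]\ge(1-a)^{n+\E[\tau]}\ge(1-a)^N .
\]
That is, $Z$ stochastically dominates the minimum of $N$ uniform quantiles. As $\varphi_j$ is nonincreasing, \eqref{eq:sp} gives $\E[\varphi_j(Z)]\le\SP_j(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
The scan spends at most $m-1$ steps on bidder~$1$. Given $x$, each later step stops it with probability at least $x_2$. So the expected number of later steps is at most $\E[1/x_2]=n$.
\end{proof}

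\subsection{Bounds of the Optimal Order}

The rest of the paper does not need this subsection. It shows that the same rule also recovers the bounds of~\cite{BW} for regular items, with smaller leading constants.

\begin{corollary}\label{cor:opt}
The competition complexity in Theorem~\ref{thm:main} is at most $2\sqrt{nm}+m$, and at most $n+2+n\ln(1+m/n)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:bench} and Lemma~\ref{lem:stop}, it is at most $\lceil\E[\tau]\rceil$. Splitting the scan after bidder $\ell$ instead of bidder~$1$ and using~\eqref{eq:beta} gives $\E[\tau]\le\ell(m-1)+n/\ell$. For $\ell=\lceil\sqrt{n/m}\,\rceil$, this is at most $2\sqrt{nm}+m-1$.

For $0\le t\le m-2$, step $t+1$ is reached with probability $\E[(1-x_1)^t]=n/(n+t)$. Hence $\E[\tau]\le\sum_{t=0}^{m-2}\frac{n}{n+t}+n\le1+n\ln(1+m/n)+n$.
\end{proof}

\section{Generalizations: Bidders with Feasibility Constraints}\label{sec:constraints}

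Now bidder $i$ has a downward-closed family $\Feas_i\subseteq2^{[m]}$, and her value for a set is the largest additive value of a subset that lies in $\Feas_i$. The families are either fixed and identical, or drawn i.i.d.\ and independently of the values. As in~\cite{EFFTW}, they contain all singletons. Regularity and boundedness are not needed in this section, and we write $v_{ij}$ for bidder $i$'s value for item $j$.

\begin{theorem}\label{thm:constraints}
Let a class of product distributions have competition complexity $C$ for $n$ additive bidders. With fixed or randomly drawn downward-closed constraints, its competition complexity is at most $C+m-1$. With a fixed matroid constraint, it is at most $C+\rho$.
\end{theorem}

An \emph{allocation} gives the bidders disjoint sets $S_i\in\Feas_i$. It \emph{blocks} bidder $i$ from an unallocated item $j$ if $S_i\cup\{j\}\notin\Feas_i$.

\begin{lemma}\label{lem:block}
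Fix the constraints of $N=k+r$ bidders, where $k\ge1$. Suppose no allocation blocks more than $r$ bidders from the same item. Then the expected revenue of VCG is at least $\sum_j\SP_j(k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:constraints}]
The bidders blocked from $j$ hold disjoint nonempty subsets of $[m]\setminus\{j\}$, so there are at most $m-1$ of them. In a matroid each of these sets spans $j$, so there are at most $\rho$. Condition on the constraints and apply Lemma~\ref{lem:block} with $k=n+C$ and $r=m-1$ or $r=\rho$. It shows that VCG earns at least the optimal revenue from $n$ additive bidders.

It remains to see that constraints cannot raise the optimal revenue. A seller facing additive bidders can draw their constraints herself and run a mechanism designed for constrained bidders. She then shrinks each awarded set to its best feasible subset according to the reported values. A truthful bidder gets the same utility as in the original mechanism, and a lying bidder gets no more. So the result is BIC and BIR, and has the same revenue.
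\end{proof}

\paragraph{Tightness.}
Let $n=1$ and let all values equal $1$, so that $C=1$. Unit demand is a matroid constraint with $\rho=m-1$. Under it the optimal revenue is $1$, while VCG earns nothing with at most $m$ bidders. So $m=C+m-1=C+\rho$ additional bidders are needed.

\subsection{Proof of Lemma~\ref{lem:block}}

Since $\SP_j(1)=0$, assume $k\ge2$. Let $W$ be the optimal welfare, and let $W_{-i}(T)$ be the optimal welfare from allocating items of $T$ to the bidders other than $i$. The VCG revenue $\sum_iW_{-i}([m])-(N-1)W$ is Lipschitz in the values, as is a second price. By adding independent uniform noise on $(0,\delta)$ and letting $\delta\to0$, we may assume that values are positive and have densities. Then distinct allocations have distinct welfare almost surely. VCG also allocates every item, because $N>r$.

\paragraph{Item prices.}
A bidder $w$ who wins $S_w$ pays $W_{-w}([m])-W_{-w}([m]\setminus S_w)$. Returning her items one at a time writes this payment as $\sum_{j\in S_w}P_j$, where
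\[
P_j=W_{-w}(T_j\cup\{j\})-W_{-w}(T_j),\qquad T_j=[m]\setminus\{\ell\in S_w:\ell\ge j\}.
\]
Let $A_j$ be the set of bidders other than $w$ who are not blocked from $j$ by the allocation attaining $W_{-w}(T_j)$. Any of them can take $j$ in addition, so
\[
P_j\ge\max_{i\in A_j}v_{ij},\qquad|A_j|\ge N-1-r=k-1 .
\]
It suffices to show that this maximum has expectation at least $\SP_j(k)$.

\paragraph{Comparison with a second price.}
Fix $j$ and condition on all values for the other items. For each $i$, this determines the best allocation that gives $j$ to $i$. Its welfare is $v_{ij}+c_i$ for a constant $c_i$. So the winner $w$ of $j$ is the bidder maximizing $v_{ij}+c_i$, and $w$ determines $S_w$, $T_j$ and $A_j$. Number the bidders so that $c_1\ge\dots\ge c_N$.

Given $w$ and $v_{wj}$, the other values $v_{ij}$ are independent draws from $F_j$, conditioned to lie below the caps $v_{wj}+c_w-c_i$. The caps increase with $i$, so these values are stochastically increasing in $i$. The maximum over $A_j$ therefore stochastically dominates the maximum over the first $k-1$ bidders other than $w$. Those are all but one of the bidders $1,\dots,k$, so their maximum is at least the second highest of $v_{1j},\dots,v_{kj}$. The numbering did not depend on item $j$, so this second highest value has expectation $\SP_j(k)$.\qed

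\section{Discussion and Future Work}\label{sec:open}

For additive bidders, the upper bounds above all come from one distribution-free quantity, $\E[\tau]$. By~\cite{FFR,DRWX} it has the right order, but we do not know how far it is from the exact competition complexity. For constrained bidders, our tightness example uses a small class of distributions. We have not shown that the increment $m-1$ is attained for the class of all regular distributions, and it would be interesting to know whether a stopping rule adapted to the constraints can do better there.

\appendix

\section{Unbounded Values}\label{app:unbounded}

We show that if $N$ bidders suffice for all bounded regular distributions, they suffice for all regular distributions. Fix $0<\varepsilon<1$, and call a bidder \emph{trimmed} if her quantile vector is conditioned to lie in $B=(\varepsilon,1)^m$. Her values are independent, bounded, and stochastically smaller than before.

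They are also regular. Up to scaling and an affine change of variable, the new revenue curve is $(1-\varepsilon/t)\cdot t\,v_j(t)$ on $(\varepsilon,1)$. The nonnegative concave function $t\,v_j(t)$ is an infimum of lines $\alpha+\beta t$ with $\alpha\ge0$, and each function $(1-\varepsilon/t)(\alpha+\beta t)$ is concave.

Take a BIC and BIR mechanism $M$ for the $n$ original bidders, with interim payments $p_i$. Run it on $n$ trimmed bidders as follows. Independently for each bidder, forward her bid with probability $\theta=(1-\varepsilon)^m$. Otherwise, bid for her using a fresh quantile vector conditioned to lie outside $B$, and give and charge her nothing. Then $M$ sees the original distribution, so each interim allocation and payment is multiplied by $\theta$. The new mechanism is BIC and BIR, and earns $\sum_i\E[p_i(q_i)\mathbf 1_{q_i\in B}]$. This is at most the VCG revenue from $N$ trimmed bidders, and hence at most that from $N$ original bidders. Let $\varepsilon\to0$.

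\section{The Lower Bound}\label{app:lower}

The bound in Theorem~\ref{thm:main} is vacuous for $m<3$, so let $m\ge3$. Take $v_j(t)=1/t$ for every $j$, which is regular. By~\eqref{eq:beta}, VCG with $N$ bidders earns at most $mN$.

Consider the following truthful mechanism. Offer bidders $1,\dots,n-1$ in turn every remaining item at price $H$ each. If nothing sells, offer bidder $n$ the grand bundle at price $m(\ln m-1)$. As $H\to\infty$, the revenue $mH\big(1-(1-1/H)^{n-1}\big)$ of the first stage tends to $m(n-1)$, and the probability of reaching the second stage tends to $1$.

A value capped at $m$ has mean $1+\ln m$ and second moment $2m-1$. So the sum of bidder $n$'s capped values has mean $m(1+\ln m)$ and variance at most $2m^2$. By Chebyshev's inequality, it is at least $m(\ln m-1)$ with probability at least $1/2$. Hence
\[
\OPT_n\ge m(n-1)+\tfrac12\,m(\ln m-1),
\]
and VCG can match this only if $N-n\ge(\ln m-3)/2$.\qed

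\end{document}
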